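\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\fc}{{\mathcal F}}
\newcommand{\ec}{{\mathcal E}}
\newcommand{\gc}{{\mathcal G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{A determinant proof of the redundancy theorem\\ for localized frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balan, Casazza and Landau proved that an $\ell^1$-localized frame of finite
upper density contains, for every $\eps>0$, a subframe of upper density at
most $1+\eps$. We give a short proof from first principles. The finite
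dimensional core of the theorem has so far been obtained from restricted
invertibility, barrier iterations or interlacing polynomials. Here it
follows from choosing the subset that maximizes one determinant and then
taking a trace. The passage to infinite dimensions needs only the
Cauchy--Schwarz inequality and a partition into boxes. The proof also removes
the hypothesis that the reference frame is self-localized, and it gives a
lower frame bound of order $\eps^2$.
\end{abstract}

\section{Introduction}

A basis of a Hilbert space stops spanning as soon as one vector is deleted.
An overcomplete system may survive many deletions, and it is natural to
measure its redundancy by how much can be discarded without losing stable
reconstruction. Stability is expressed by the frame inequality. A countable
family $\fc=\{f_i\}_{i\in I}$ in a Hilbert space $H\neq\{0\}$ is a
{\em frame} if there are {\em frame bounds} $0<A\le B<\infty$ with
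\[
A\norm{h}^2\le\sum_{i\in I}|\ip{h}{f_i}|^2\le B\norm{h}^2
\qquad (h\in H).
\]
Every subfamily $\fc[J]=\{f_i\}_{i\in J}$ inherits the upper bound, so the
problem is to keep a lower one.

For a finite frame, redundancy is the number of vectors per dimension. For
an infinite frame that is localized with respect to a reference frame
\cite{BCHL,Gr04}, the density of the index set is the natural substitute.
Balan, Casazza, Heil and Landau \cite{BCHL} conjectured that such a frame can
always be thinned to density nearly one. Balan, Casazza and Landau
\cite{BCL} proved the conjecture. The purpose of this paper is to give a
simpler proof.

\subsection{Results: subframes of density close to one}

We prove the following form of the main theorem of \cite{BCL}. The terms are
defined in Section \ref{s:notation}.

\begin{Theorem}\label{t:main}
Let $\fc=\{f_i\}_{i\in I}$ and $\ec=\{e_k\}_{k\in G}$ be frames for $H$,
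where $G$ is a countable discrete abelian group. Let $a:I\to G$ have finite
upper density, and suppose that $(\fc,a,\ec)$ is $\ell^1$-localized. Then for
each $\eps>0$ there is a set $J\subset I$ such that $D^+(a;J)\le1+\eps$ and
$\fc[J]$ is a frame for $H$. If $\eps\le1$ and $K=\sup_k|a^{-1}(k)|$, one can
moreover arrange that
\begin{equation}\label{e:main}
\sum_{i\in J}|\ip{h}{f_i}|^2\ \ge\ \frac{\eps^2}{64K}
\sum_{i\in I}|\ip{h}{f_i}|^2\qquad(h\in H).
\end{equation}
\end{Theorem}

Theorem 1.1 of \cite{BCL} is the first assertion under the additional
hypothesis that $\ec$ is $\ell^1$-self localized. As in that paper, there is
a consequence for Gabor frames.

\begin{Theorem}[{\cite[Theorem 1.2]{BCL}}]\label{t:gabor}
If $g\in M^1(\R^d)$ and $\gc(g;\Lambda)$ is a Gabor frame for $L^2(\R^d)$,
then for each $\eps>0$ it contains a frame $\gc(g;J)$ for $L^2(\R^d)$ with
upper Beurling density $D_B^+(J)\le1+\eps$.
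\end{Theorem}

The difficulty in Theorem \ref{t:main} is finite dimensional. From $M$
vectors in dimension $N$, with frame operator $S$, one must select about
$(1+\eps)N$ whose frame operator $S_J$ dominates $\delta S$, where $\delta>0$
depends only on $\eps$ and $M/N$. We impose this inequality as a constraint.
Among the sets $J$ for which $S_J-\delta S$ is positive definite, we take one
that maximizes
\[
t^{|J|}\det(S_J-\delta S),
\]
where $t>0$ is small. Comparing $J$ with the sets that differ from it in one
element then bounds $|J|$. This is Lemma \ref{l:removal}.

\subsection{Relation to earlier work}

The overall plan is due to \cite{BCL}: truncate the frame vectors, cut the
index set into boxes, and thin each box separately. That paper carries out
the plan with two substantial tools. Its finite dimensional lemma comes,
through Naimark's dilation theorem, from a theorem of Casazza \cite{Ca} that
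rests on Bourgain--Tzafriri restricted invertibility. It also reduces to
Parseval frames, and to preserve localization in doing so it needs a
Wiener-type lemma and the holomorphic functional calculus in a matrix algebra.
We replace the first tool by the extremal argument above. The second becomes
unnecessary once the truncation is made in the dual frame of $\ec$.

Finite dimensional estimates like Lemma \ref{l:removal} are known, and we
claim no novelty for the estimate itself. Avron and Boutsidis \cite{AB} and
Bartel, Sch\"afer and Ullrich \cite{BSU} obtain such estimates by the barrier
method of Batson, Spielman and Srivastava \cite{BSS}. Kozyrev and Osinsky
\cite{KO} use a single barrier, as Spielman and Srivastava \cite{SS} did for
restricted invertibility. Xie and Xu \cite{XX} use interlacing polynomials.
The barrier proofs are the most elementary of these. They add one vector at a
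time, move the barrier, and control a potential at each step through
estimates on a resolvent and its square. The proof below needs neither the
iteration nor these estimates.

Two of its ingredients are borrowed. Combining the optimality conditions for
a maximal determinant with a trace identity is classical in optimal design
\cite{KW}. For subsets of maximal volume see de Hoog and Mattheij \cite{HM},
whose spectral bound deteriorates with the dimension. Subtracting the desired
lower bound from $S_J$ is the starting point of \cite{BSS}, whose potential
is a logarithmic derivative of the shifted determinant. What appears to be
new is that a single maximization, with a fixed shift and a penalty on $|J|$,
is enough.

In infinite dimensions, Bownik and van Velthoven \cite{BV} have obtained
subframes near the critical density in reproducing kernel Hilbert spaces
under much weaker localization, and for Gabor frames with any window. They
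use a selector form of Weaver's conjecture, which builds on the solution of
the Kadison--Singer problem. We do not recover those extensions.

\subsection{Organization}

Section \ref{s:notation} fixes notation. Section \ref{s:lemmas} proves the
removal lemma and a truncation estimate, and Section \ref{s:proof} combines
them to prove Theorem \ref{t:main}. These sections use only linear algebra
and the reconstruction formula for frames. Section \ref{s:gabor} deduces
Theorem \ref{t:gabor}.

\section{Notation: localized frames}\label{s:notation}

Following the standing convention of \cite{BCL}, we take $G=\Z^d\times\Z_D$.
Other countable abelian groups are covered by Remark \ref{r:groups}. Give $G$
the maximum norm, using the cyclic distance on $\Z_D$, and put
\[
B_n(k)=\{g\in G:|g-k|\le n\},\qquad b_n=|B_n(0)|.
\]
For integers $n\ge D$ we have $B_n(0)=\{-n,\dots,n\}^d\times\Z_D$. Hence
$b_{n+R}/b_n\to1$ as $n\to\infty$, for each fixed $R$.

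The {\em upper density} of $J\subset I$ with respect to $a:I\to G$ is
\[
D^+(a;J)=\limsup_{n\to\infty}\ \sup_{k\in G}
\frac{|a^{-1}(B_n(k))\cap J|}{b_n}.
\]
The map $a$ has {\em finite upper density} if $D^+(a;I)<\infty$. In that case
$\sup_k|a^{-1}(B_n(k))|$ is finite for some $n$, and so
\[
1\le K=\sup_{k\in G}|a^{-1}(k)|<\infty .
\]

The triple $(\fc,a,\ec)$ is {\em $\ell^1$-localized} if
\[
r(g)=\sup_{i\in I}|\ip{f_i}{e_{a(i)-g}}|
\]
is summable over $G$. The tails $\Delta(R)=\sum_{|g|>R}r(g)$ then tend to $0$.

Let $A$ and $A_\ec$ be lower frame bounds for $\fc$ and $\ec$. The frame
operator $S_\ec=\sum_k\ip{\cdot}{e_k}e_k$ is invertible, and the
{\em canonical dual} vectors $\tilde e_k=S_\ec^{-1}e_k$ satisfy, for all
$h\in H$,
\begin{equation}\label{e:dual}
h=\sum_{k\in G}\ip{h}{e_k}\tilde e_k,\qquad
\sum_{k\in G}|\ip{h}{\tilde e_k}|^2=\ip{S_\ec^{-1}h}{h}
\le\frac{\norm{h}^2}{A_\ec}.
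\end{equation}
We write $uu^*$ for the operator $\ip{\cdot}{u}u$.

\section{Two lemmas}\label{s:lemmas}

\subsection{Finite dimensional removal}

Thinning a frame must in general cost something in the lower frame bound.

\begin{Example}\label{x:copies}
Repeat each vector of an orthonormal basis in dimension $N$ exactly $K$
times, so that there are $M=KN$ vectors. A subfamily with fewer than $2N$
members contains some basis vector at most once. Its lower frame bound is
therefore at most $N/M$ times that of the whole family.
\end{Example}

The next lemma shows that a loss of this order is all that is necessary.

\begin{Lemma}[Finite dimensional removal]\label{l:removal}
Let $\{u_i\}_{i\in Q}$ be $M$ vectors in $H$ whose span has dimension at most
$N$, and let $0<s,t<1$. Then there is a set $J\subset Q$ such that
\[
|J|\le\frac{N}{1-t}+sM
\qquad\text{and}\qquad
\sum_{i\in J}|\ip{h}{u_i}|^2\ge st\sum_{i\in Q}|\ip{h}{u_i}|^2
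\quad(h\in H).
\]
\end{Lemma}

\begin{proof}
Both sums depend only on the projection of $h$ onto the span $V$ of the
$u_i$, so we work in $V$. If $V=\{0\}$, take $J=\emptyset$. Otherwise, call
$J\subset Q$ {\em admissible} if
\[
W_J=\sum_{i\in J}u_iu_i^*-st\sum_{i\in Q}u_iu_i^*
\]
is positive definite on $V$. The set $Q$ is admissible, because $st<1$.
Choose an admissible $J$ that maximizes $t^{|J|}\det W_J$. Admissibility gives
the second assertion, so it remains to bound $|J|$.

Write $W=W_J$, $v_i=W^{-1/2}u_i$ and
$x_i=\norm{v_i}^2=\tr(W^{-1}u_iu_i^*)$. The operator
\[
W\pm u_iu_i^*=W^{1/2}({\bf 1}\pm v_iv_i^*)W^{1/2}
\]
has determinant $(1\pm x_i)\det W$, and it is positive definite when
$1\pm x_i>0$. Maximality of $J$ therefore has two consequences.
\begin{itemize}
\item If $i\notin J$, then $x_i\le(1-t)/t$. Indeed, $J\cup\{i\}$ is
admissible, so $t(1+x_i)\le1$.
\item If $i\in J$, then $x_i\ge1-t$. Otherwise $J\setminus\{i\}$ would be
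admissible, and its value would be larger by the factor $(1-x_i)/t>1$.
\end{itemize}
Taking the trace of the identity operator $W^{-1}W$ on $V$, we get
\begin{align*}
N\ \ge\ \tr(W^{-1}W)
&=(1-st)\sum_{i\in J}x_i-st\sum_{i\in Q\setminus J}x_i\\
&\ge(1-t)\bigl[(1-st)|J|-s(M-|J|)\bigr]\\
&\ge(1-t)\bigl(|J|-sM\bigr),
\end{align*}
where the last step uses $s\ge st$. This is the required bound.
\end{proof}

\begin{Remark}
Suppose $M\ge N\ge1$ and $0<\eps\le1$. Taking $t=\eps/3$ and $s=\eps N/(2M)$
gives at most $(1+\eps)N$ vectors, with $st=\eps^2N/(6M)$. By Example
\ref{x:copies}, the dependence on $N/M$ cannot be improved when $\eps<1$.
\end{Remark}

\subsection{Truncation}

Assume now the hypotheses of Theorem \ref{t:main}. We expand $f_i$ by
(\ref{e:dual}) and keep the terms near $a(i)$:
\begin{equation}\label{e:trunc}
f_{i,R}=\sum_{k\in B_R(a(i))}\ip{f_i}{e_k}\tilde e_k .
\end{equation}
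The following estimate is a form of Schur's test. It requires no
localization of the vectors $\tilde e_k$.

\begin{Lemma}\label{l:trunc}
For all $h\in H$,
\[
\sum_{i\in I}|\ip{h}{f_i-f_{i,R}}|^2\le\frac{K\Delta(R)^2}{A_\ec}\norm{h}^2 .
\]
\end{Lemma}

\begin{proof}
By (\ref{e:dual}) and the Cauchy--Schwarz inequality,
\begin{align*}
|\ip{h}{f_i-f_{i,R}}|^2
&\le\Bigl(\sum_{|g|>R}r(g)\,|\ip{h}{\tilde e_{a(i)-g}}|\Bigr)^2\\
&\le\Delta(R)\sum_{|g|>R}r(g)\,|\ip{h}{\tilde e_{a(i)-g}}|^2 .
\end{align*}
Now sum over $i$. For fixed $g$, the map $i\mapsto a(i)-g$ takes each value
at most $K$ times, so
$\sum_i|\ip{h}{\tilde e_{a(i)-g}}|^2\le K\norm{h}^2/A_\ec$ by (\ref{e:dual}).
\end{proof}

\section{Proof of the main result}\label{s:proof}

We apply Lemma \ref{l:removal} to the truncated vectors, one box at a time.
The loss in that lemma does not depend on the size of the box. We can
therefore fix the loss first, then make the truncation error small compared
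with it, and finally make the boxes large compared with the truncation
radius.

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume $\eps\le1$. Put
\[
t=\frac\eps4,\qquad s=\frac tK,\qquad c=\sqrt{st}=\frac{\eps}{4\sqrt K}.
\]
Choose an integer $R\ge1$, and then an integer $m\ge D$, such that
\begin{equation}\label{e:choice}
\frac{K\Delta(R)^2}{A_\ec}\le\frac{c^2A}{16},
\qquad b_{m+R}\le(1+t)\,b_m .
\end{equation}

\medskip\noindent{\bf Step 1: selection.}
The boxes $B_m(l)$ with $l\in L=((2m+1)\Z)^d\times\{0\}$ partition $G$, so
the sets $Q_l=a^{-1}(B_m(l))$ partition $I$. Each $Q_l$ has at most $Kb_m$
elements. By (\ref{e:trunc}), the vectors $f_{i,R}$ with $i\in Q_l$ lie in
the span of the $b_{m+R}$ vectors $\tilde e_k$, $k\in B_{m+R}(l)$. Lemma
\ref{l:removal} gives sets $J_l\subset Q_l$ with
\begin{equation}\label{e:box}
\sum_{i\in J_l}|\ip{h}{f_{i,R}}|^2\ge c^2\sum_{i\in Q_l}|\ip{h}{f_{i,R}}|^2
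\qquad(h\in H)
\end{equation}
and, since $t\le1/4$,
\begin{equation}\label{e:size}
|J_l|\le\Bigl(\frac{1+t}{1-t}+t\Bigr)b_m\le(1+4t)\,b_m=(1+\eps)\,b_m .
\end{equation}
Let $J=\bigcup_{l\in L}J_l$.

\medskip\noindent{\bf Step 2: the lower frame bound.}
For $X\subset I$ and $h\in H$, write
\[
T_Xh=(\ip{h}{f_i})_{i\in X},\qquad T_{R,X}h=(\ip{h}{f_{i,R}})_{i\in X}.
\]
Lemma \ref{l:trunc} and (\ref{e:choice}) give, in the norm of $\ell^2(X)$,
\begin{equation}\label{e:error}
\norm{T_Xh-T_{R,X}h}\le\frac c4\sqrt A\,\norm{h}\le\frac c4\norm{T_Ih}.
\end{equation}
Summing (\ref{e:box}) over $l$ gives $\norm{T_{R,J}h}\ge c\norm{T_{R,I}h}$.
Using (\ref{e:error}), first with $X=J$ and then with $X=I$, we obtain
\[
\norm{T_Jh}\ge c\norm{T_{R,I}h}-\frac c4\norm{T_Ih}
\ge\Bigl(c-\frac{c^2}4-\frac c4\Bigr)\norm{T_Ih}
\ge\frac c2\norm{T_Ih}.
\]
Squaring gives (\ref{e:main}). In particular $\fc[J]$ is a frame for $H$.

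\medskip\noindent{\bf Step 3: the density.}
The boxes $B_m(l)$, $l\in L$, that meet a given box $B_n(k)$ are disjoint and
lie in $B_{n+2m}(k)$. There are thus at most $b_{n+2m}/b_m$ of them, and
(\ref{e:size}) yields
\[
|a^{-1}(B_n(k))\cap J|\le(1+\eps)\,b_{n+2m}\qquad(k\in G).
\]
Since $b_{n+2m}/b_n\to1$, we conclude that $D^+(a;J)\le1+\eps$.
\end{proof}

\begin{Remark}\label{r:groups}
Let $G$ be any countable abelian group. Define density by using translates
of a F{\o}lner sequence $(\Phi_n)$ in place of boxes, so that
$|\Phi_n+F|/|\Phi_n|\to1$ for every nonempty finite $F\subset G$. The same
proof applies. Replace $B_R(0)$ by a finite symmetric set $F\ni0$ outside
which the sum of $r$ is as small as (\ref{e:choice}) requires. The subgroup
generated by $F$ is the product of some $\Z^d$ and a finite group, so it
contains a box $P$ with $|P+F|\le(1+t)|P|$. Translates of $P$ tile this
subgroup, and hence tile $G$ coset by coset. Use these tiles in Step 1.
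Step 2 is unchanged. In Step 3, the tiles that meet $k+\Phi_n$ lie in
$k+\Phi_n+P-P$, which has $(1+o(1))|\Phi_n|$ elements.
\end{Remark}

\section{Application to Gabor systems}\label{s:gabor}

For completeness we include the deduction of Theorem \ref{t:gabor}, which
follows \cite{BCL}. For $z=(x,\omega)\in\R^{2d}$ let
$\pi(z)g(y)=e^{2\pi i\ip{\omega}{y}}g(y-x)$, and let
$\gc(g;\Lambda)=\{\pi(\lambda)g\}_{\lambda\in\Lambda}$. The
{\em upper Beurling density} of $J\subset\R^{2d}$ is
\[
D_B^+(J)=\limsup_{n\to\infty}\ \sup_{z\in\R^{2d}}
\frac{|J\cap(z+[-n,n]^{2d})|}{(2n)^{2d}} .
\]
Let $\gamma(y)=2^{d/4}e^{-\pi\norm{y}^2}$. A function $g\in L^2(\R^d)$ belongs
to $M^1(\R^d)$ if $\Gamma(z)=|\ip{g}{\pi(z)\gamma}|$ is integrable. We use
three standard facts, only in order to check the hypotheses of Theorem
\ref{t:main}.
\begin{enumerate}
\item[(a)] For $0<\alpha<1$, the system $\gc(\gamma;\alpha\Z^{2d})$ is a frame
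for $L^2(\R^d)$. See \cite{Ly,SW} for $d=1$, and take tensor products.
\item[(b)] If $g\in M^1(\R^d)$ and $\alpha>0$, then the suprema of $\Gamma$
over the cubes $\alpha k+[-\alpha,\alpha]^{2d}$, $k\in\Z^{2d}$, are summable
\cite[Chapter 12]{Gr01}.
\item[(c)] If $\gc(g;\Lambda)$ is a frame, then $D_B^+(\Lambda)<\infty$
\cite{CDH}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t:gabor}]
Choose $\alpha\in(0,1)$ with $(1+\eps/2)\alpha^{-2d}\le1+\eps$. Take
$G=\Z^{2d}$, $e_k=\pi(\alpha k)\gamma$, and
$a(\lambda)=\lfloor\lambda/\alpha\rfloor$ coordinatewise. By (a), $\ec$ is a
frame. We have
\[
|\ip{\pi(\lambda)g}{e_{a(\lambda)-k}}|
=\Gamma\bigl(\alpha a(\lambda)-\lambda-\alpha k\bigr),
\qquad \alpha a(\lambda)-\lambda\in[-\alpha,\alpha]^{2d},
\]
so (b) gives $\ell^1$-localization. The set $a^{-1}(B_n(k))$ is the part of
$\Lambda$ in a cube of side $\alpha(2n+1)$, and every large cube lies between
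two such cubes whose sides differ by a bounded amount. Hence
$D^+(a;J)=\alpha^{2d}D_B^+(J)$ for all $J\subset\Lambda$. In particular $a$
has finite upper density, by (c). Theorem \ref{t:main}, applied with $\eps/2$,
gives a frame $\gc(g;J)$ with $D_B^+(J)\le(1+\eps/2)\alpha^{-2d}\le1+\eps$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
H. Avron and C. Boutsidis.
Faster subset selection for matrices and applications.
{\em SIAM J. Matrix Anal. Appl.}, 34:1464--1499, 2013.

\bibitem{BCHL}
R. Balan, P.G. Casazza, C. Heil, and Z. Landau.
Density, overcompleteness, and localization of frames I: Theory.
{\em J. Fourier Anal. Appl.}, 12:105--143, 2006.

\bibitem{BCL}
R. Balan, P.G. Casazza, and Z. Landau.
Redundancy for localized frames.
{\em Israel J. Math.}, 185:445--476, 2011. arXiv:0904.4471.

\bibitem{BSU}
F. Bartel, M. Sch\"afer, and T. Ullrich.
Constructive subsampling of finite frames with applications in optimal
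function recovery.
{\em Appl. Comput. Harmon. Anal.}, 65:209--248, 2023.

\bibitem{BSS}
J. Batson, D.A. Spielman, and N. Srivastava.
Twice-Ramanujan sparsifiers.
{\em SIAM J. Comput.}, 41:1704--1721, 2012.

\bibitem{BV}
M. Bownik and J.T. van Velthoven.
Frame redundancy and Beurling density.
arXiv:2509.11887, 2025.

\bibitem{Ca}
P.G. Casazza.
Local theory of frames and Schauder bases for Hilbert space.
{\em Illinois J. Math.}, 43:291--306, 1999.

\bibitem{CDH}
O. Christensen, B. Deng, and C. Heil.
Density of Gabor frames.
{\em Appl. Comput. Harmon. Anal.}, 7:292--304, 1999.

\bibitem{Gr01}
K. Gr\"ochenig.
{\em Foundations of Time-Frequency Analysis}.
Birkh\"auser, Boston, 2001.

\bibitem{Gr04}
K. Gr\"ochenig.
Localization of frames, Banach frames, and the invertibility of the frame
operator.
{\em J. Fourier Anal. Appl.}, 10:105--132, 2004.

\bibitem{HM}
F.R. de Hoog and R.M.M. Mattheij.
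Subset selection for matrices.
{\em Linear Algebra Appl.}, 422:349--359, 2007.

\bibitem{KW}
J. Kiefer and J. Wolfowitz.
The equivalence of two extremum problems.
{\em Canad. J. Math.}, 12:363--366, 1960.

\bibitem{KO}
I. Kozyrev and A. Osinsky.
Subset selection for matrices in spectral norm.
arXiv:2507.20435, 2025.

\bibitem{Ly}
Yu.I. Lyubarskii.
Frames in the Bargmann space of entire functions.
In {\em Entire and Subharmonic Functions}, Adv. Soviet Math. 11,
pages 167--180. Amer. Math. Soc., 1992.

\bibitem{SW}
K. Seip and R. Wallst\'en.
Density theorems for sampling and interpolation in the Bargmann--Fock
space II.
{\em J. Reine Angew. Math.}, 429:107--113, 1992.

\bibitem{SS}
D.A. Spielman and N. Srivastava.
An elementary proof of the restricted invertibility theorem.
{\em Israel J. Math.}, 190:83--91, 2012.

\bibitem{XX}
J. Xie and Z. Xu.
Subset selection for matrices with fixed blocks.
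arXiv:1903.06350, 2019.

\end{thebibliography}
\end{document}
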